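\documentclass{amsart}
\usepackage{amssymb,mathtools}
\usepackage[british]{babel}
\usepackage{enumitem}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\numberwithin{theorem}{section}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\rca}{\mathbf{RCA}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\veb}{\widehat\varphi}

\title{Predicative collapsing via absorption}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A.~Freund has proved in $\rca_0$ that the Veblen order $\varphi(1+X)0$ is a minimal Bachmann-Howard fixed point of $Y\mapsto 1+(Y+X)\times Y$, for every linear order~$X$. This yields a collapsing principle equivalent to arithmetical transfinite recursion. We give a short proof of his theorem. The existence of a collapse and the minimality are both derived from one absorption law, which replaces the ordinal arithmetic and most case distinctions of the original argument.
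\end{abstract}

\keywords{Reverse mathematics, well-ordering principles, Bachmann-Howard fixed points, Veblen function, arithmetical transfinite recursion}
\subjclass[2020]{03B30, 03F15, 03F35}

\maketitle

\section{Introduction}

Several set existence axioms of reverse mathematics (see~\cite{simpson09} for background) are equivalent to well-ordering principles, i.\,e.~to the claim that some computable operation on linear orders preserves well-foundedness. The example that concerns us involves a notation system $\varphi(1+X)0$ for the Veblen hierarchy along a linear order~$X$, which is recalled in Section~\ref{sect:veblen}.

\begin{theorem}[H.~Friedman; see~\cite{rathjen-weiermann,marcone-montalban} for proofs]\label{thm:friedman}
Over $\rca_0$, arithmetical transfinite recursion holds precisely if $X\mapsto\varphi(1+X)0$ preserves well-foundedness.
\end{theorem}

A.~Freund~\cite{freund-predicative} has found a description of $\varphi(1+X)0$ that mentions nothing but sums and products of orders. Fix a linear order~$X$, and put
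\begin{equation*}
T(Y):=1+(Y+X)\times Y
\end{equation*}
for each linear order~$Y$. Thus $T(Y)$ consists of a least element~$\bot$, followed by the pairs $\langle i,y\rangle$ with $i\in Y+X$ and $y\in Y$, in lexicographic order. We treat $Y$ and $X$ as disjoint parts of $Y+X$, with $Y$ below~$X$. The support of $\sigma\in T(Y)$ is the set of elements of $Y$ that occur in it:
\begin{equation*}
\supp(\bot)=\emptyset,\qquad
\supp(\langle i,y\rangle)=\begin{cases}
\{i,y\} & \text{if $i\in Y$},\\
\{y\} & \text{if $i\in X$}.
\end{cases}
\end{equation*}
We write $\supp(\sigma)<y$ if all elements of $\supp(\sigma)$ lie below~$y$.

\begin{definition}[see~\cite{freund-predicative}]\label{def:collapse}
A Bachmann-Howard fixed point of $T$ is a linear order~$Y$ for which there is a function $\vartheta:T(Y)\to Y$, called a collapse, such that all $\sigma,\tau\in T(Y)$ satisfy the following:
\begin{enumerate}[label=(\roman*)]
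\item if $\sigma<\tau$ and $\supp(\sigma)<\vartheta(\tau)$, then $\vartheta(\sigma)<\vartheta(\tau)$,
\item $\supp(\sigma)<\vartheta(\sigma)$.
\end{enumerate}
Such a fixed point is minimal if it embeds into all others.
\end{definition}

Our aim is a simple proof of the following result. It will be completed in Section~\ref{sect:collapsing}.

\begin{theorem}[$\rca_0$; Freund~\cite{freund-predicative}]\label{thm:main}
For every linear order~$X$, the transformation $Y\mapsto 1+(Y+X)\times Y$ has $\varphi(1+X)0$ as a minimal Bachmann-Howard fixed point.
\end{theorem}

An order that embeds into a well-order is well-founded. So $T$ has a well-founded fixed point exactly when $\varphi(1+X)0$ is well-founded, and Theorem~\ref{thm:friedman} (which is used nowhere else) gives Freund's collapsing principle:

\begin{corollary}
The following are equivalent over $\rca_0$:
\begin{enumerate}[label=(\roman*)]
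\item arithmetical transfinite recursion,
\item whenever $X$ is a well-order, some Bachmann-Howard fixed point of the transformation $Y\mapsto 1+(Y+X)\times Y$ is a well-order as well.
\end{enumerate}
\end{corollary}

Let us explain the idea, writing $V:=\varphi(1+X)0$. The Veblen functions obey the absorption law $\varphi_x\circ\varphi_z=\varphi_z$ for $x<z$. The maps $\alpha\mapsto\omega^\gamma+\alpha$ with $\gamma\in V$ obey the same law, and they fix all $\varepsilon$-numbers above~$\gamma$. Hence the two kinds of maps form a single hierarchy~$G$. Its index set is $V+X$, the first factor of the product in~$T(V)$. For any hierarchy of this kind, condition~(i) of Definition~\ref{def:collapse} follows in one line. Condition~(ii) fails for~$G$, but it turns out that this does not affect the proof of minimality. To obtain an actual collapse, we apply $\alpha\mapsto\omega^\gamma+\alpha$ to each exponent of a Cantor normal form. The resulting hierarchy~$F$ inherits the absorption law, and a shift of the argument now secures condition~(ii).

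We conclude this introduction with a comparison to earlier work. Bachmann-Howard fixed points were introduced to characterize $\Pi^1_1$-comprehension~\cite{freund-equivalence,freund-computable}. The proof of Theorem~\ref{thm:main} in~\cite{freund-predicative} relies on addition, multiplication and exponentiation in~$V$, with their monotonicity, associativity and closure properties. It splits Definition~\ref{def:collapse} into six conditions. For minimality it uses a lemma on unique decompositions and distinguishes cases according to the forms of two terms and the reason for their inequality. Several cases are imported from the proofs of companion results on $\omega^{\omega^X}$ and~$\varepsilon_X$. These steps are not needed below, where we start from the bare definition of the linear order~$V$.

The witnessing maps are essentially Freund's: our embedding is the same as his, and our collapse has the value $\omega^{\omega^\gamma}\cdot(\alpha+2)$ where he takes $\omega^{\omega^{\gamma+1}}\cdot(\alpha+1)$. The identity $\omega^{\omega^\gamma}\cdot\omega^{\omega^\delta}=\omega^{\omega^\delta}$ for $\gamma<\delta$, an instance of absorption, occurs in his verification. Our contribution is to show that absorption suffices for both halves of the theorem, and that it can be read off from two operations on finite sequences. The use of absorption to compare values of the Veblen function is classical, as are the facts in Lemma~\ref{lem:veblen} (see~\cite{schuette77}; a form of part~(c) is also proved in~\cite{freund-predicative}). Our final induction follows the pattern of Freund's criterion for initial fixed points in~\cite[Section~2]{freund-derivatives}. That criterion asks for a bijective collapse, whereas we work with a map that is neither injective nor a collapse.

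\section{Absorption and the Veblen hierarchy}\label{sect:veblen}

In this section we construct the two hierarchies $G$ and~$F$. We first recall the linear order $V=\varphi(1+X)0$ from~\cite[Section~2]{rathjen-weiermann}. The least element of $1+X$ is again denoted by~$\bot$. Terms and their order are generated simultaneously:
\begin{itemize}
\item If $x\in 1+X$, and if $\alpha\in V$ is not a principal term of level above~$x$, then $\varphi_x\alpha$ is a principal term of level~$x$.
\item The elements of $V$ are the formal sums $\pi_1+\dots+\pi_n$ of principal terms $\pi_1\geq\dots\geq\pi_n$. This includes the empty sum~$0$ and, for $n=1$, the principal terms themselves.
\end{itemize}
Sums are compared lexicographically, where a proper prefix counts as smaller. For principal terms we have
\begin{equation}\tag{$\star$}\label{eq:veblen}
\varphi_x\alpha<\varphi_z\beta\quad\Leftrightarrow\quad\begin{cases}
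\text{$x<z$ and $\alpha<\varphi_z\beta$, or}\\
\text{$x=z$ and $\alpha<\beta$, or}\\
\text{$x>z$ and $\varphi_x\alpha<\beta$}.
\end{cases}
\end{equation}
The length $L(\alpha)$ is the number of occurrences of $\varphi$ in~$\alpha$. All functions that we define are primitive recursive in the given data, and all inductions are over lengths and concern $\Pi^0_1$-statements. Hence our arguments go through in~$\rca_0$.

For $x\in 1+X$, the total Veblen function $\veb_x:V\to V$ is given by
\begin{equation*}
\veb_x(\alpha):=\begin{cases}
\alpha & \text{if $\alpha$ is a principal term of level above $x$},\\
\varphi_x\alpha & \text{otherwise}.
\end{cases}
\end{equation*}
To keep the paper self-contained, we verify its familiar properties.

\begin{lemma}[$\rca_0$]\label{lem:veblen}
The following holds for all $x,z\in 1+X$:
\begin{enumerate}[label=(\alph*)]
\item if $x<z$, then $\veb_x\circ\veb_z=\veb_z$,
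\item the function $\veb_x$ is strictly increasing,
\item we have $\alpha\leq\veb_x(\alpha)$ for all $\alpha\in V$.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) Each value of $\veb_z$ is a principal term of level at least~$z$.

(b) Assume $\alpha<\beta$. If $\veb_x$ fixes both terms, there is nothing to show. If it fixes only~$\beta$, neither term, or only~$\alpha$, then $\veb_x(\alpha)<\veb_x(\beta)$ holds by the first, second or third line of~\eqref{eq:veblen}, respectively.

(c) We use induction on $L(\alpha)$, for all $x$ at once. Given $\alpha\neq0$, let $\pi=\varphi_z\beta$ be its first summand. The induction hypothesis gives $\beta\leq\veb_z(\beta)=\pi$, so that we have $\beta<\pi$ and thus $\beta\leq\veb_x(\beta)<\veb_x(\pi)$. It follows that $\pi\leq\veb_x(\pi)$, by~\eqref{eq:veblen} if $z\leq x$ and with equality otherwise. This settles the case $\alpha=\pi$. For $\alpha>\pi$ we get $\pi<\veb_x(\alpha)$ from~(b), and then $\alpha<\veb_x(\alpha)$ since $\veb_x(\alpha)$ is principal.
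\end{proof}

Each principal term is a value of $\veb_\bot$, as it has level $\bot$ or is fixed by~$\veb_\bot$. So $\veb_\bot$ is an isomorphism between $V$ and the principal terms. Consequently, each element of $V$ has a unique Cantor normal form
\begin{equation*}
[\alpha_1,\dots,\alpha_n]:=\veb_\bot(\alpha_1)+\dots+\veb_\bot(\alpha_n)\qquad\text{with $\alpha_1\geq\dots\geq\alpha_n$}.
\end{equation*}
From now on we view $V$ as the lexicographic order of these weakly decreasing sequences. Parts~(c) and~(a) of the lemma yield
\begin{equation}\tag{$\dagger$}\label{eq:singleton}
\eta\leq[\eta],\quad\text{with equality if $\eta$ is a value of $\veb_x$ for some $x\in X$}.
\end{equation}
The following notion is the basis of our proof.

\begin{definition}\label{def:absorbing}
A family of functions $H_i:V\to V$ with indices $i\in V+X$ is called absorbing if it has the following properties:
\begin{enumerate}[label=(A\arabic*)]
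\item Each $H_i$ is strictly increasing, with $\alpha\leq H_i(\alpha)$ for all $\alpha\in V$.
\item If $i<j$, then $H_i$ fixes each value $\eta$ of~$H_j$, provided that $i<\eta$ in case $i\in V$.
\end{enumerate}
\end{definition}

For $x\in X$ we set $G_x:=F_x:=\veb_x$. For $\gamma\in V$ and $\alpha=[\alpha_1,\dots,\alpha_n]$ we put
\begin{align*}
G_\gamma(\alpha)&:=\begin{cases}
[\gamma,\alpha_1,\dots,\alpha_n] & \text{if $n=0$ or $\alpha_1\leq\gamma$},\\
\alpha & \text{otherwise},
\end{cases}\\
F_\gamma(\alpha)&:=[G_\gamma(\alpha_1),\dots,G_\gamma(\alpha_n)].
\end{align*}
One may think of these values as $\omega^\gamma+\alpha$ and $\omega^{\omega^\gamma}\cdot\alpha$, but we make no use of this interpretation.

\begin{lemma}[$\rca_0$]\label{lem:absorbing}
The families $G$ and $F$ are well defined and absorbing.
\end{lemma}
\begin{proof}
For $i\in X$, both properties hold by Lemma~\ref{lem:veblen}. So let $i=\gamma\in V$.

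Concerning (A1), the sequences $\alpha$ with $n=0$ or $\alpha_1\leq\gamma$ form an initial segment of~$V$. The function $G_\gamma$ embeds this segment into itself and is the identity above it. Hence it is strictly increasing. We have $\alpha\leq G_\gamma(\alpha)$ because each entry of $\alpha$ is bounded by the entry of $G_\gamma(\alpha)$ in the same position. Since $F_\gamma$ applies $G_\gamma$ entry by entry, it preserves weakly decreasing sequences and inherits~(A1).

Concerning (A2), first let $j=\delta\in V$ with $\gamma<\delta$. Each value of $G_\delta$ begins with an entry that is at least~$\delta$, so that it is fixed by~$G_\gamma$. Thus we have $G_\gamma\circ G_\delta=G_\delta$, and entry by entry we get $F_\gamma\circ F_\delta=F_\delta$. Now let $j\in X$, and consider a value $\eta>\gamma$ of~$\veb_j$. By~\eqref{eq:singleton} we have $\eta=[\eta]$. This yields $G_\gamma(\eta)=\eta$ and then $F_\gamma(\eta)=[G_\gamma(\eta)]=\eta$.
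\end{proof}

\section{Absorption and collapsing}\label{sect:collapsing}

In this section we prove the main theorem. Both halves rest on the observation that absorption entails condition~(i) of Definition~\ref{def:collapse}:

\begin{lemma}[$\rca_0$]\label{lem:compare}
Let $H$ be an absorbing family. If we have $\langle i,\alpha\rangle<\langle j,\beta\rangle$ in $T(V)$ and $\supp(\langle i,\alpha\rangle)<H_j(\beta)$, then we have $H_i(\alpha)<H_j(\beta)$.
\end{lemma}
\begin{proof}
For $i=j$ this holds by (A1). For $i<j$, properties (A1) and (A2) give $H_i(\alpha)<H_i(H_j(\beta))=H_j(\beta)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
\emph{We first use $F$ to define a collapse.} Let $\alpha+2$ be the sequence $\alpha$ with two entries $0$ appended. Call $\beta\in V$ a limit if it is a non-empty sequence with no entry~$0$. If $\alpha<\beta$, then we have $\alpha+2<\beta+2$, and even $\alpha+2<\beta$ when $\beta$ is a limit. Indeed, either $\alpha$ and $\beta$ differ at a common position, in which case appended entries are irrelevant, or $\alpha$ is a proper prefix of~$\beta$, in which case both claims hold because $0$ is the least possible entry. Now define $\vartheta:T(V)\to V$ by
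\begin{equation*}
\vartheta(\bot):=0\qquad\text{and}\qquad\vartheta(\langle i,\alpha\rangle):=F_i(\alpha+2).
\end{equation*}
Each value $F_i(\alpha+2)$ is a limit. For $i\in V$ this holds as $G_i$ omits the value~$0$, and for $i\in X$ it follows from~\eqref{eq:singleton}.

In particular, condition~(i) is satisfied for $\sigma=\bot$. In the remaining case we are given $\langle i,\alpha\rangle<\langle j,\beta\rangle$ with $\supp(\langle i,\alpha\rangle)<F_j(\beta+2)$. By the above we get
\begin{equation*}
\langle i,\alpha+2\rangle<\langle j,\beta+2\rangle\qquad\text{and}\qquad\supp(\langle i,\alpha+2\rangle)<F_j(\beta+2),
\end{equation*}
so that Lemma~\ref{lem:compare} yields $F_i(\alpha+2)<F_j(\beta+2)$. Condition~(ii) holds since we have $\alpha<\alpha+2\leq F_i(\alpha+2)$ and, when $i=\gamma\in V$, also
\begin{equation*}
\gamma\leq[\gamma]\leq[[\gamma]]=F_\gamma([0])<F_\gamma(\alpha+2).
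\end{equation*}

\emph{We now use $G$ to show minimality.} Define $d:V\to T(V)$ by
\begin{equation*}
d(\eta):=\begin{cases}
\bot & \text{if $\eta=0$},\\
\langle x,\alpha\rangle & \text{if $\eta$ is a term $\varphi_x\alpha$ with $x\in X$},\\
\langle\gamma,[\alpha_1,\dots,\alpha_n]\rangle & \text{for any other $\eta=[\gamma,\alpha_1,\dots,\alpha_n]$}.
\end{cases}
\end{equation*}
Note that $d(\eta)=\langle i,\alpha\rangle$ entails $\eta=G_i(\alpha)$. Let us call the elements of $\supp(d(\eta))$ the components of~$\eta$. They are at most~$\eta$, due to $\alpha\leq G_i(\alpha)$ and $\gamma\leq[\gamma]\leq\eta$. They also have smaller length than~$\eta$. This is evident except when $\gamma$ coincides with the first summand $\veb_\bot(\gamma)$ of~$\eta$. But then $\gamma$ has its level in~$X$, so that $\eta$ must have a further summand to fall under the third clause.

Let $\vartheta':T(Y)\to Y$ be any collapse. By recursion over the length of terms we define $f:V\to Y$ with
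\begin{equation*}
f(\eta):=\vartheta'(f_*d(\eta)),
\end{equation*}
where $f_*d(\eta)\in T(Y)$ results from $d(\eta)$ when each component $\zeta$ is replaced by~$f(\zeta)$. We prove that $\eta<\xi$ implies $f(\eta)<f(\xi)$, by induction on $L(\eta)+L(\xi)$.

If $\eta\leq\zeta$ holds for some component $\zeta$ of~$\xi$, then the induction hypothesis and condition~(ii) for $\vartheta'$ give $f(\eta)\leq f(\zeta)<f(\xi)$. This covers $\eta=0$, since $\xi\neq0$ has a component.

Otherwise $d(\eta)$ and $d(\xi)$ are pairs, with $\supp(d(\xi))<\eta$. Here $d(\xi)=d(\eta)$ would give $\xi=\eta$, and $d(\xi)<d(\eta)$ would give $\xi<\eta$, by Lemma~\ref{lem:compare} for~$G$. So we have $d(\eta)<d(\xi)$. We also have $\supp(d(\eta))<\xi$, as the components of $\eta$ are at most~$\eta$. The induction hypothesis applies whenever a component of $\eta$ is compared to $\xi$ or to a component of~$\xi$. It turns the last two inequalities into
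\begin{equation*}
f_*d(\eta)<f_*d(\xi)\qquad\text{and}\qquad\supp(f_*d(\eta))<f(\xi)=\vartheta'(f_*d(\xi)).
\end{equation*}
Now condition~(i) for $\vartheta'$ yields $f(\eta)<f(\xi)$. Hence $f$ embeds $V$ into~$Y$.
\end{proof}

\end{document}
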